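\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Llarull rigidity with arbitrary fundamental group]{Llarull rigidity on complete manifolds with arbitrary fundamental group}
\author{Claude}
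\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a complete connected manifold with scalar curvature at least $k(k-1)$, $k\ge2$, and let $A:M\to\Sph^k$ be smooth and $1$-Lipschitz. Suppose that the pullback of the volume class of the sphere has a non-zero product, of degree $n-1$ or $n$, with a rational cohomology class of $\pi_1(M)$. We show that $M$ is the Riemannian product of $\Sph^k$ and a flat manifold. It follows that Llarull rigidity for proper maps of non-zero degree to $\Sph^k\times Y\times\R$ holds if and only if the closed manifold $Y$ is rationally essential. This extends a theorem of G.~Zhu, in which $Y$ is a torus, to the largest possible class of factors. If $k\le3$, or if the universal cover of $M$ is spin, then $A$ need only be area non-increasing. We also prove the corresponding band width estimate with the optimal constant.
\end{abstract}

\maketitle

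\section{Introduction}
The round sphere cannot be enlarged without lowering its scalar curvature somewhere. Llarull \cite{Llarull} proved this for comparison maps from spin manifolds. Wang-Wang-Xie-Zhu \cite{WWXZ} recently showed that, for $1$-Lipschitz maps, the spin condition is unnecessary. We use these results in the following form. Throughout, $\Sph^k$ is the unit sphere, $k\ge2$, and a map $A$ is area non-increasing if $\|\Lambda^2dA\|\le1$.

\begin{theorem}[{\cite[Theorem 1.1]{WWXZ}; \cite{Llarull}, see also \cite[Theorem 3.2]{LZ}}]\label{thm:Llarull}
Let $(N^k,g)$ be closed, connected and oriented with $R_g\ge k(k-1)$, and let $A:N\to\Sph^k$ be a smooth map of non-zero degree. If $A$ is $1$-Lipschitz, then it is an isometry. The same holds if $A$ is area non-increasing, $N$ is spin and $k\ge3$.
\end{theorem}

One expects this rigidity to survive when the sphere is multiplied by a factor whose topology forbids positive scalar curvature. For closed manifolds, torus factors were treated by Hao-Shi-Sun \cite{HSS} and Chow \cite{Chow} in dimensions at most seven. Enlargeable factors were treated by Riedler-Tony \cite{RT} using Dirac operators, and by Bi-Zhu \cite{BZ} for the two-sphere without a spin condition. For complete noncompact manifolds, Guangrui Zhu obtained the following theorem, which extends a four dimensional result of \cite{HSS}.

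\begin{theorem}[{\cite[Theorem 1.3]{GZhu}}]\label{thm:GZ}
Let $(M^{k+m+1},g)$ be complete, connected and oriented with $R_g\ge k(k-1)$. If there is a smooth proper map $M\to\Sph^k\times\T^m\times\R$ of non-zero degree whose spherical component is $1$-Lipschitz, then $M$ is the Riemannian product of $\Sph^k$, a flat torus and a line.
\end{theorem}

The proof in \cite{GZhu} removes the circle factors one after another, so it relies on cohomology classes of degree one. We show that any rational cohomology class of the fundamental group can be used instead.

A \emph{group class} on a connected manifold $M$ is an element of the image of $H^*(B\pi_1(M);\Q)\to H^*(M;\Q)$. The pullback of a group class under a continuous map is again a group class. A closed connected oriented manifold $Y^m$ is \emph{rationally essential} if $H^m(Y;\Q)$ is generated by a group class. We write $\omega$ for the volume form of $\Sph^k$, normalized to have integral one, and also for its class. A smooth map $A:M\to\Sph^k$ is called \emph{admissible} if one of the following holds:
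\begin{itemize}
\item[(a)] $A$ is $1$-Lipschitz;
\item[(b)] $A$ is area non-increasing and $k\le3$;
\item[(c)] $A$ is area non-increasing and the universal cover of $M$ is spin.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $2\le k\le n$, let $(M^n,g)$ be a complete connected Riemannian manifold without boundary with $R_g\ge k(k-1)$, and let $A:M\to\Sph^k$ be admissible. Suppose that
\[
A^*\omega\cup\alpha\ne0
\]
for a group class $\alpha$ of degree $n-k-1$ or $n-k$. Then $(M,g)$ is isometric to $\Sph^k\times E$ for a complete flat manifold $E$, and under this isometry $A(x,y)=I(x)$. The map $I$ is an isometry of $\Sph^k$ if $k\ge3$ or if $A$ is $1$-Lipschitz. Otherwise it is an area preserving diffeomorphism of $\Sph^2$.
\end{theorem}

The manifold may be compact or noncompact and need not be orientable, and no proper map is assumed. The range of degrees cannot be enlarged. Indeed, on $\Sph^k\times\Sph^2\times\T^{n-k-2}$ the cohomological condition holds for group classes of every degree up to $n-k-2$, while the scalar curvature exceeds $k(k-1)$.

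Theorem \ref{main} determines exactly which manifolds can replace the torus in Theorem \ref{thm:GZ}.

\begin{corollary}\label{cor:factor}
Let $k\ge2$, and let $Y^m$ be a closed connected oriented manifold. The following are equivalent.
\begin{itemize}
\item[(1)] $Y$ is rationally essential.
\item[(2)] Whenever $(M^{k+m+1},g)$ is complete, connected and oriented, $R_g\ge k(k-1)$, and there is a smooth proper map $M\to\Sph^k\times Y\times\R$ of non-zero degree with admissible spherical component, $M$ is isometric to $\Sph^k\times B\times\R$ for a closed flat manifold $B$.
\item[(3)] Whenever $(M^{k+m},g)$ is closed, connected and oriented, $R_g\ge k(k-1)$, and there is a smooth map $M\to\Sph^k\times Y$ of non-zero degree with admissible spherical component, $M$ is isometric to $\Sph^k\times B$ for a closed flat manifold $B$.
\end{itemize}
If \textup{(1)} fails, then \textup{(2)} and \textup{(3)} fail already for $1$-Lipschitz spherical components.
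\end{corollary}

All closed oriented aspherical manifolds are rationally essential. So are all enlargeable manifolds, and there are rationally essential manifolds which are not enlargeable \cite{BH}. For $Y=\T^m$ the manifold $B$ has first Betti number $m$ and is therefore a torus, which gives Theorem \ref{thm:GZ}. If $Y$ is rationally essential and $\pi_1(Y)$ is not virtually abelian, then no manifold $M$ as in (2) or (3) exists.

Our second result concerns the weighted scalar curvature
\[
\cR_g(\psi)=R_g-2\Delta_g\psi-|\nabla\psi|_g^2 .
\]
A band is a compact connected manifold $W$ whose boundary is divided into two nonempty unions of components $\partial_\pm W$. Its width is the distance between them.

\begin{theorem}\label{thm:band}
Let $(W^n,g)$ be an oriented band and let $A:W\to\Sph^k$ be admissible. Suppose that $\langle A^*\omega\cup\alpha,[\partial_-W]\rangle\ne0$ for a group class $\alpha$ on $W$. If $\cR_g(\psi)\ge k(k-1)+\delta$ for some $\psi\in C^\infty(W)$ and $\delta>0$, then
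\[
\operatorname{width}(W,g)\le\frac{2\pi}{\sqrt\delta}.
\]
\end{theorem}

The bands $\Sph^k\times\T^m\times[-t_0,t_0]$ with $\psi=2\log\cos(\sqrt\delta\,t/2)$ and $t_0\to\pi/\sqrt\delta$ show that the constant is optimal. For bands over $\Sph^k\times\T^m$, Chow \cite{Chow} obtained this constant for spin bands of dimension at most seven, and \cite{GZhu} gives $\pi\sqrt{6/\delta}$ in all dimensions in case (a).

\begin{remark}
We do not prove Theorem \ref{main} for area non-increasing maps when $k\ge4$ and the universal cover is not spin. For $n=k$ that statement is the area version of Llarull's theorem without spin, which is listed as open in \cite{WWXZ}.
\end{remark}

We outline the argument and its sources. The central step is to exclude a weight $\psi$ with $\cR_g(\psi)>k(k-1)$. For this we adapt the method by which OpenAI \cite{OAI1} proved that closed manifolds of positive scalar curvature are rationally inessential. Ma-Wang-Xie-Yu-Zhu \cite{MWXYZ} applied the same method to higher $\widehat A$-genera. We apply the topological part of \cite{OAI1} to a manifold obtained by surgery from a fiber of $A$ in a closed hypersurface, and we extend the resulting functions to the ambient manifold. We then enlarge the metric until these functions, and one more function transverse to the hypersurface, can be replaced by functions with very small gradient. Enlarging the metric preserves admissibility, and the loss of weighted scalar curvature is controlled pointwise, so the sharp threshold $k(k-1)$ is retained. The result is a region lying over the product of $\Sph^k$ with a very large Euclidean ball. Such a region is excluded by the descent of \cite{GZhu} in cases (a) and (b), and by a Dirac operator argument in case (c). The passage from this obstruction to rigidity follows J.~Zhu \cite{JZhu} and \cite{GZhu}.

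Three recent preprints enter the proofs, through Theorems \ref{thm:Llarull}, \ref{thm:descent} and \ref{thm:data}. The metric deformation is proved here in full.

Section \ref{sec:stretch} contains the deformation, and Section \ref{sec:terminal} the terminal obstruction. In Section \ref{sec:obstruction} we combine them to obtain the weighted obstructions. Section \ref{sec:ricci} deduces nonnegative Ricci curvature, and Section \ref{sec:proofs} proves the results stated above.

\section{Weighted scalar curvature and stretching}\label{sec:stretch}
This section gives a version of the deformation of \cite{OAI1,OAI2}, see also \cite[Section 4]{MWXYZ}. It descends from the use of Jang's equation by Schoen and Yau \cite{SY2}. The logarithmic bound and the iteration are from \cite{OAI1}. The cutoff at small slope and the slope dependent factor in the equation are modeled on \cite{OAI2}. We give the proofs because we need pointwise estimates and general barriers.

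\subsection{Stretching along one function}
A \emph{barrier} is a smooth function $h:(-a,a)\to\R$, $0<a<\infty$, with $h(0)=0$, $\inf h'>0$, and $h(t)\to\pm\infty$ as $t\to\pm a$. Fix constants $\ell>0$, $b\in(0,1]$ and $\beta\in[0,1)$. Choose a smooth function $\kappa$ with $\kappa=b$ on $[0,\frac14]$, $\kappa=1$ on $[1,\infty)$, and $0\le\kappa'\le2$.

Given a metric $g$ and smooth functions $\psi$ and $u$, put $s=\ell|du|_g$ and define $\theta\in[0,\frac\pi2)$ by $\tan\theta=s\kappa(s)$. Set
\begin{equation}\label{eq:new}
\begin{gathered}
g'=g+\ell^2\kappa(s)^2du^2,\qquad \psi'=\psi+\log\cos\theta,\\
\nu=\ell\kappa(s)\cos\theta\,\nabla u,\qquad J=(\sin^2\theta+b^2)^{\beta/2}.
\end{gathered}
\end{equation}
These are smooth, since $\kappa$ is constant near zero. We have $|\nu|_g=\sin\theta$, $e^{\psi'}dV_{g'}=e^\psi dV_g$, and
\begin{equation}\label{eq:inverse}
(g')^{-1}=g^{-1}-\nu\otimes\nu,\qquad |du|_{g'}=\frac{s\cos\theta}{\ell}\le\frac1\ell .
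\end{equation}
Write $\Div_\psi V=\Div_gV+V(\psi)$. For a smooth function $G$ we consider the equation
\begin{equation}\label{eq:pde}
\Div_\psi\nu=J\,h(u-G).
\end{equation}

\begin{lemma}\label{lem:curvature}
If $u$ solves \eqref{eq:pde}, then
\begin{equation}\label{eq:gain}
\cR_{g'}(\psi')-\cR_g(\psi)\ge(1-\beta^2)J^2h^2+2Jh'\,\nu(u-G),
\end{equation}
where $h$ and $h'$ are evaluated at $u-G$.
\end{lemma}

\begin{proof}
In the interior of $\{du=0\}$ we have $\nu=0$, hence $h(u-G)=0$, and both sides vanish. By continuity it suffices to work where $du\ne0$.

There we write locally $g=e^{2\lambda}du^2+g_u$, where $\lambda=-\log|du|$ and $g_u$ is the metric of the level sets. Let $\mathbf n=\nabla u/|du|$, and let $K$, $H$, $\nabla^\top$ and $\Delta^\top$ be the second fundamental form, mean curvature, gradient and Laplacian of the level sets. The Gauss equation and the first variation of $H$ give
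\[
R_g=R_{g_u}-|K|^2-H^2-2\mathbf n(H)-2\Delta^\top\lambda-2|\nabla^\top\lambda|^2 .
\]
Moreover, $\Delta\psi=\Delta^\top\psi+\langle\nabla^\top\lambda,\nabla^\top\psi\rangle+\mathbf n(\mathbf n\psi)+H\,\mathbf n\psi$ and $\Div_\psi\mathbf n=H+\mathbf n\psi$. With the notation $\mathcal D(V)=(\Div_\psi V)^2+2V(\Div_\psi V)$, we obtain
\begin{equation}\label{eq:foliation}
\cR_g(\psi)=\cR_{g_u}(\psi+\lambda)-|\nabla^\top\lambda|^2-|K|^2-\mathcal D(\mathbf n).
\end{equation}

Passing to $(g',\psi')$ does not change $g_u$, $\psi+\lambda$ or the weighted divergence. It multiplies $K$ and $\mathbf n$ by $\cos\theta$, and it multiplies $\nabla^\top\lambda$ by $1-\varsigma$, where
\[
\varsigma=-s\frac{d}{ds}\log\cos\theta=\frac{s^2\kappa^2}{1+s^2\kappa^2}+\frac{s\kappa}{1+s^2\kappa^2}\,s^2\kappa'\in[0,2].
\]
Thus \eqref{eq:foliation} gives $\cR_{g'}(\psi')-\cR_g(\psi)\ge\mathcal D(\mathbf n)-\mathcal D(\cos\theta\,\mathbf n)$.

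Denote differentiation along $\mathbf n$ by a dot. For any function $f$,
\[
\mathcal D(f\mathbf n)=f^2\mathcal D(\mathbf n)+2(\Div_\psi\mathbf n)\,\mathbf n(f^2)+\mathbf n(\mathbf n(f^2))-\dot f^2 .
\]
Adding these identities for $f=\cos\theta$ and $f=\sin\theta$ yields
\[
\mathcal D(\mathbf n)-\mathcal D(\cos\theta\,\mathbf n)=\mathcal D(\nu)+\dot\theta^2
=J^2h^2+2h\,\nu(J)+2Jh'\,\nu(u-G)+\dot\theta^2 .
\]
Finally,
\[
|\nu(J)|=\beta J\,\frac{\sin^2\theta\cos\theta}{\sin^2\theta+b^2}\,|\dot\theta|\le\beta J|\dot\theta|,
\]
so $2h\,\nu(J)+\dot\theta^2\ge-\beta^2J^2h^2$.
\end{proof}

\subsection{Solving the equation}
Let $\widetilde X\to X$ be a regular covering of a closed manifold, possibly the trivial one. A tensor field on $\widetilde X$ is \emph{tame} if it is bounded together with all its derivatives, with respect to a metric lifted from $X$. For a metric we also require the inverse to be bounded. A family of tame fields is \emph{smooth} if it is smooth as a map into the space of bounded $C^j$ fields for every $j$. A construction is \emph{natural} if it commutes with deck transformations and takes smooth families to smooth families.

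\begin{lemma}\label{lem:existence}
If $g$, $\psi$ and $G$ are tame and $h$ is a barrier on $(-a,a)$, then \eqref{eq:pde} has a unique tame solution with $\sup|u-G|<a$. The solution is natural in $(g,\psi,G)$.
\end{lemma}

\begin{proof}
When applying the maximum principle to tame solutions, we may assume that suprema are attained. Indeed, translate a maximizing sequence into a compact set by deck transformations, and pass to a $C^\infty_{\mathrm{loc}}$ limit of the translated data and solutions. The limit satisfies the same equation and bounds.

For $t\in[0,1]$ replace $G$ by $tG$. The equation reads
\begin{equation}\label{eq:nondiv}
a^{ij}\nabla_i\nabla_ju+\nu(\psi)=J\,h(u-tG).
\end{equation}
Here $a^{ij}=\partial\nu^i/\partial u_j$ is positive definite, with eigenvalue $|\nu|/|du|$ on the orthogonal complement of $\nabla u$. The quantities $a^{ij}$, $\nu$ and $J\ge b^\beta$ are $O(n)$-equivariant functions of $du$.

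At a maximum of $u-tG$ we have $du=t\,dG$ and $\nabla^2u\le t\nabla^2G$, so $h(u-tG)\le C$. Arguing in the same way at a minimum, we see that $u-tG$ takes values in a fixed compact subinterval of $(-a,a)$.

At a maximum of $|du|^2$ we have $\nabla_{\nabla u}du=0$. Hence the derivatives of $a^{ij}$, $\nu$ and $J$ along $\nabla u$ vanish there. Differentiate \eqref{eq:nondiv} along $\nabla u$, commute derivatives, and use $a^{ij}\nabla_i\nabla_j|du|^2\le0$. This gives
\[
Jh'\,\bigl(|du|^2-t\langle du,dG\rangle\bigr)\le(\nabla^2\psi-\Ric)(\nabla u,\nu)\le C|du| .
\]
Since $Jh'$ has a positive lower bound, $|du|\le C$. The equation is therefore uniformly elliptic. The interior gradient H\"older estimate and the Schauder estimates \cite[Chapters 13 and 6]{GT} bound all derivatives of $u$, uniformly in $t$.

The linearization of \eqref{eq:nondiv} has zeroth order coefficient $-Jh'\le-c<0$. It is an isomorphism between the spaces of bounded $C^{j+2,1/2}$ and $C^{j,1/2}$ functions: injectivity follows from the maximum principle, and surjectivity from solving Dirichlet problems on an exhaustion. Since $u=0$ is a solution for $t=0$, the continuity method gives a solution for $t=1$.

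At a maximum of the difference $u_1-u_2$ of two solutions, \eqref{eq:nondiv} gives $h(u_1-G)\le h(u_2-G)$. This proves uniqueness. Naturality follows from uniqueness and the implicit function theorem.
\end{proof}

\subsection{Stretching along many functions}
\begin{proposition}\label{prop:stretch}
Let $n=\dim X$ and $q\ge3$. Let $g$, $\psi$ and $G_1,\dots,G_q$ be tame on $\widetilde X$, with $|dG_i|_g\le L$ for some $L>0$. For every $\varepsilon>0$ there are a tame metric $g'\ge g$ and tame functions $\psi',u_1,\dots,u_q$ such that, pointwise,
\[
|u_i-G_i|<1,\qquad |du_i|_{g'}\le\varepsilon,\qquad
\cR_{g'}(\psi')\ge\cR_g(\psi)-2000\,nL^2\log q .
\]
For fixed $q$, $L$ and $\varepsilon$, the construction is natural.
\end{proposition}

\begin{proof}
\emph{Step 1: one pass.} Given $w>0$, take
\[
\ell=\frac4L,\qquad b=q^{-1/2},\qquad \beta=1-\frac1{\log q},\qquad c=\frac{2L\log q}{w},\qquad h(t)=c\tan\frac tw .
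\]
Put $(g_0,\psi_0)=(g,\psi)$. For $i=1,\dots,q$, let $u_i$ solve \eqref{eq:pde} with the data $(g_{i-1},\psi_{i-1},G_i)$, and define $g_i$, $\psi_i$ and $\nu_i$ by \eqref{eq:new}. Then $|u_i-G_i|<\pi w/2$ and $|du_i|_{g_q}\le L/4$.

Let $\rho_i=|\nu_i|_g$ be the length of $\nu_i$ in the \emph{initial} metric. By \eqref{eq:inverse} we have $\sum_i\nu_i\otimes\nu_i\le g^{-1}$, so
\begin{equation}\label{eq:trace}
\sum_i\rho_i^2\le n .
\end{equation}

Consider the $i$th step at a fixed point, and write $v=\sin\theta=|\nu_i|_{g_{i-1}}$. Then
\[
\rho_i\le v\le J\le b^{\beta-1}\sqrt{v^2+b^2}\le2(v+b),\qquad
\nu_i(u_i-G_i)\ge L\Bigl(\frac{vs}{4}-\rho_i\Bigr).
\]
If $vs\ge4\rho_i$, the right hand side of \eqref{eq:gain} is nonnegative. Suppose that $vs<4\rho_i$. Since $h'=(c^2+h^2)/(cw)$ and $1-\beta^2\ge1/\log q$, that right hand side is at least
\[
\frac{J^2h^2}{\log q}-\frac{J\rho_i(c^2+h^2)}{\log q}\ge-\frac{4L^2\log q}{w^2}\,J\rho_i .
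\]
If $s\le\frac14$, then $\rho_i\le v\le b$ and $J\rho_i\le4b^2$. If $s>\frac14$, then $v\le16\rho_i$ and $J\rho_i\le33\rho_i^2+b^2$. In both cases $J\rho_i\le33\rho_i^2+4/q$. Summing over $i$ and using \eqref{eq:trace}, we obtain
\[
\cR_{g_q}(\psi_q)\ge\cR_g(\psi)-150\,n\,\frac{L^2}{w^2}\log q .
\]

\emph{Step 2: iteration.} Repeat Step 1, applying the pass with index $j=0,1,\dots$ to the output of the previous one, with gradient bound $4^{-j}L$ and $w=2^{-j}/\pi$. After finitely many passes the gradients are at most $\varepsilon$. Each function has moved by less than $\sum_j2^{-j-1}=1$. The total loss is at most $150\pi^2nL^2\log q\sum_j4^{-j}<2000\,nL^2\log q$.
\end{proof}

\section{The terminal obstruction}\label{sec:terminal}
Let $\mathbb B^p$ be the open unit ball in $\R^p$, $p\ge1$.

\begin{definition}
An \emph{$\varepsilon$-box} is an oriented Riemannian manifold $(\cO^{k+p},g)$ without boundary, not necessarily connected or complete, together with a smooth proper map $(A,U):\cO\to\Sph^k\times\mathbb B^p$ of non-zero degree such that $\|dU\|\le\varepsilon$.
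\end{definition}

We first treat spin boxes. The proof combines Llarull's curvature estimate with a potential term, as in \cite{Cecchini,Zhang}.

\begin{lemma}\label{lem:spin}
Given $k$, $p$, $\delta>0$ and $\Lambda>0$, there is $\varepsilon>0$ such that no spin $\varepsilon$-box with $\|dA\|\le\Lambda$ carries a smooth function $\psi$ with
\[
\cR_g(\psi)\ge k(k-1)\|\Lambda^2dA\|+\delta .
\]
\end{lemma}

\begin{proof}
Suppose that there is such a box. We may assume that $k+p$ is even: otherwise replace $U$ by $(U,\varepsilon t)$ on $\cO\times\R$ and restrict to the preimage of the unit ball.

Choose a smooth nondecreasing function $\rho$ with $\rho(t)=t$ near $0$, $\rho=\frac\pi2$ near $\frac18$, and $\rho=\pi$ on $[\frac14,\infty)$. Define $\sigma:\Sph^k\times\R^p\to\Sph^{k+p}$ by
\[
\sigma(x,y)=\Bigl(x\cos\rho(|y|),\ \frac y{|y|}\sin\rho(|y|)\Bigr)\qquad\text{for }|y|\le\tfrac18,
\]
and by the same formula with $x$ replaced by a fixed point of $\Sph^k$ for $|y|\ge\frac18$. This map is smooth, $1$-Lipschitz in $x$, constant for $|y|\ge\frac14$, and of degree $\pm1$.

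Put $f=\sigma\circ(A,U)$. Up to an error of norm $O(\varepsilon)$, $df$ is the composition of $dA$, which has rank at most $k$, with a linear map of norm at most one. For $\varepsilon$ small in terms of $k,p,\delta,\Lambda$, the singular values $\mu_i$ of $df$ therefore satisfy
\begin{equation}\label{eq:singular}
\sum_{i\ne j}\mu_i\mu_j\le k(k-1)\|\Lambda^2dA\|+\frac\delta2 .
\end{equation}
We also require $20\varepsilon\le\sqrt\delta$.

Let $N$ be the double of $\{|U|\le r\}$, where $r\in(\frac34,1)$ is a regular value of $|U|$. It is a closed spin manifold. Let $N_0$ be the set $\{|U|\le\frac34\}$ in the first half. Extend $g$ and $\psi$ smoothly from $N_0$ to $N$, and extend $f$ by its constant value. On $N_0$ put $\varphi=\frac14\sqrt\delta\tan\vartheta(|U|)$, where $\vartheta$ is smooth, $\vartheta=0$ on $[0,\frac13]$, $\vartheta=\vartheta_0<\frac\pi2$ on $[\frac23,1]$, and $0\le\vartheta'\le5$. Extend $\varphi$ by its constant value. Then $|d\varphi|\le\varphi^2+\delta/16$.

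Let $E_0$ be the pullback by $f$ of a half spinor bundle of $\Sph^{k+p}$, and let $E_1$ be the trivial flat bundle of the same rank. Since $f$ is constant near $\supp\varphi$, the two bundles and their connections are identified there. On spinors with values in $E_0\oplus E_1$, consider
\[
\mathcal B=\begin{pmatrix}D_{E_0}&\varphi\\ \varphi&-D_{E_1}\end{pmatrix}.
\]
This self-adjoint operator is odd when the chirality grading is reversed on the second summand. By the Atiyah-Singer theorem its graded index is $\operatorname{ind}D_{E_0}-\operatorname{ind}D_{E_1}=\pm\deg f\ne0$. Let $\Phi\ne0$ lie in its kernel.

The curvature term of $E_0$ in the Lichnerowicz formula is at least $-\frac14\sum_{i\ne j}\mu_i\mu_j$ by \cite{Llarull}. Expanding $\int|\nabla\Phi-\frac12d\psi\otimes\Phi|^2\ge0$ gives $\int(|\nabla\Phi|^2+\frac14R_g|\Phi|^2)\ge\frac14\int\cR_g(\psi)|\Phi|^2$. Hence
\[
0\ge\int_N\Bigl(\frac14\cR_g(\psi)-\frac14\sum_{i\ne j}\mu_i\mu_j+\varphi^2-|d\varphi|\Bigr)|\Phi|^2 .
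\]
On $N_0$ the bracket is at least $\delta/16$ by \eqref{eq:singular}. Outside $N_0$ both $f$ and $\varphi$ are constant, and the bracket is positive if $\vartheta_0$ is close to $\frac\pi2$. This is a contradiction.
\end{proof}

Without a spin structure we use the descent of \cite{GZhu}, which builds on \cite{BZ,WWXZ}.

\begin{theorem}[{\cite[Propositions 6.4 and 7.2]{GZhu}}]\label{thm:descent}
Let $(V^{k+j+1},g)$ be an oriented band, and let $(A,\Theta,t):V\to\Sph^k\times\T^j\times[-1,1]$ be a smooth map of non-zero degree with $t^{-1}(\pm1)=\partial_\pm V$. Suppose that $\cR_g(\psi)\ge k(k-1)+\delta$ with $\delta>0$, and that $\operatorname{width}(V,g)>\pi\sqrt{6/\delta}$. Then:
\begin{itemize}
\item[(1)] $A$ is not $1$-Lipschitz.
\item[(2)] If $k\le6$, there are a closed oriented manifold $\Sigma^k$, an immersion $i:\Sigma\to V$ with $\deg(A\circ i)\ne0$, a metric $g_\Sigma\ge i^*g$ and a smooth function $\psi_\Sigma$ such that
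\[
R_{g_\Sigma}-2\Delta_{g_\Sigma}\psi_\Sigma-\tfrac{k+1}{k+2}|\nabla\psi_\Sigma|^2>k(k-1).
\]
\end{itemize}
\end{theorem}

Part (1) is \cite[Proposition 7.2]{GZhu}. Part (2) is not stated separately there, but is obtained as follows. The proof of that proposition constructs a sphere-torus datum, in the sense of \cite[Definition 6.1]{GZhu}, with curvature bound greater than $k(k-1)$. Applying \cite[Proposition 6.4]{GZhu} $j$ times gives a $k$ dimensional datum in a covering of the interior of $V$, still with such a bound. For $k\le6$ its singular set is empty, so it is a closed manifold. These constructions do not use the Lipschitz condition on $A$; they only pass it from one datum to the next.

\begin{proposition}\label{prop:box}
Given $k$, $p$, $\delta>0$ and $\Lambda>0$, there is $\varepsilon>0$ with the following property. Let $\cO$ be an $\varepsilon$-box with $\|dA\|\le\Lambda$. Assume that $A$ is $1$-Lipschitz, or that $A$ is area non-increasing and either $k\le3$ or $\cO$ is spin. Then no smooth function $\psi$ satisfies $\cR_g(\psi)\ge k(k-1)+\delta$ on $\cO$.
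\end{proposition}

\begin{proof}
The spin case follows from Lemma \ref{lem:spin}. In the other cases we pull back a torical band, as in \cite{HSS,GZhu}. Suppose that $\psi$ exists. Fix an embedding $\T^{p-1}\times[-2,2]\subset\mathbb B^p$ with collar coordinate $t$, and let $d_p>0$ be the Euclidean distance between $\{t\le-1\}$ and $\{t\ge1\}$. Choose regular values $t_-\in(-2,-1)$ and $t_+\in(1,2)$ of $t\circ U$.

The compact manifold $U^{-1}(\T^{p-1}\times[t_-,t_+])$ has a component $V$ which maps with non-zero degree to $\Sph^k\times\T^{p-1}\times[t_-,t_+]$. It is a band of width at least $d_p/\varepsilon$. We choose $\varepsilon$ so that this exceeds $\pi\sqrt{6/\delta}$. Then Theorem \ref{thm:descent}(1) settles the $1$-Lipschitz case.

Let $k\le3$ and let $A$ be area non-increasing. Take $\Sigma$ from Theorem \ref{thm:descent}(2), and put $\bar g=e^{2\psi_\Sigma/(k-1)}g_\Sigma$. Since $\frac{k-2}{k-1}<\frac{k+1}{k+2}$,
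\[
R_{\bar g}=e^{-\frac{2\psi_\Sigma}{k-1}}\Bigl(R_{g_\Sigma}-2\Delta\psi_\Sigma-\tfrac{k-2}{k-1}|\nabla\psi_\Sigma|^2\Bigr)>k(k-1)\|\Lambda^2d(A\circ i)\|_{\bar g}.
\]
The gap is uniform by compactness, and $\Sigma$ is spin because $k\le3$. For every $\varepsilon'>0$, the product $(\Sigma,\bar g)\times(-1/\varepsilon',1/\varepsilon')$ with the map $(A\circ i,\varepsilon't)$ is a spin $\varepsilon'$-box. This contradicts Lemma \ref{lem:spin}.
\end{proof}

\section{Weighted obstructions for group classes}\label{sec:obstruction}
\subsection{Comparison coordinates}
Let $\widetilde Y\to Y$ and $\widehat P\to P$ be principal $\Gamma$-coverings. We write $Z_Y=(\widetilde Y\times\widehat P)/\Gamma$, which is a covering of $Y\times P$. Functions on $Z_Y$ are regarded as invariant functions on $\widetilde Y\times\widehat P$. The following theorem involves no curvature assumption. The use of a parameter space goes back to Connes-Gromov-Moscovici \cite{CGM}.

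\begin{theorem}[{\cite[Theorem 3.1]{OAI1}}]\label{thm:data}
Let $Y^m$, $m\ge2$, be a closed, connected, oriented, rationally essential Riemannian manifold with universal cover $\widetilde Y$ and fundamental group $\Gamma$. There is $C_0>0$ such that, for every sufficiently large $r$, there are a closed oriented manifold $P$, a principal $\Gamma$-covering $\widehat P\to P$, a smooth compactly supported map $G:Z_Y\to\R^q$ with $q=m+\dim P>m$, and a precompact open set $\Omega\subset Z_Y$ satisfying
\[
\|G\|_\infty>3\ \text{ on }\partial\Omega,\qquad \deg(G,\Omega,0)\ne0,\qquad
|d_{\widetilde Y}G_i|\le\frac{C_0}r,\qquad \log q\le C_0r .
\]
Here $\|\cdot\|_\infty$ is the maximum norm on $\R^q$, $d_{\widetilde Y}$ is the differential in the first variable, and $P$ need not be connected.
\end{theorem}

\subsection{The obstruction on compact domains}
\begin{proposition}\label{prop:compact}
Let $(W^n,g)$ be a compact connected oriented manifold with boundary, let $A:W\to\Sph^k$ be admissible, let $h$ be a barrier on $(-a,a)$, and let $\eta>0$. Let $\phi\in C^\infty(W)$ satisfy $|d\phi|\le1$ on $W$ and $|\phi|>a+\eta$ on $\partial W$. Suppose that $S=\phi^{-1}(0)$ is a regular level and that $\langle A^*\omega\cup\alpha,[S]\rangle\ne0$ for a group class $\alpha$. Then, for every $\psi\in C^\infty(W)$,
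\[
\inf\bigl\{\cR_g(\psi)(x)+h(t)^2-2h'(t):\ x\in W,\ |t|<a,\ |t+\phi(x)|\le\eta\bigr\}\le k(k-1).
\]
\end{proposition}

\begin{proof}
Suppose that the infimum is at least $k(k-1)+3\delta$ with $\delta>0$. Multiplying $W$ by a flat $\T^4$, and $\alpha$ by its top class, we may assume that $m=n-k-1\ge4$.

Let $X\supset W$ be the double of $W$, and extend $g$, $\psi$ and $\phi$ smoothly to $X$. Put $\Gamma=\pi_1(W)$. Let $\widetilde X\to X$ be the pullback of the universal covering $\widetilde W\to W$ under the folding map $X\to W$.

\emph{Step 1: an essential manifold.} Let $\Sigma\subset S$ be the preimage of a regular value of $A|_S$. Then $\langle\alpha,[\Sigma]\rangle\ne0$. Since $m\ge4$ and $\Gamma$ is finitely presented, oriented surgeries on $0$-spheres and circles turn $\Sigma\to W$ into a smooth map $\iota:Y\to W$ with the following properties: $Y$ is closed and connected, $\iota$ is an isomorphism on fundamental groups, and $\iota_*[Y]=[\Sigma]$. The group class $\iota^*\alpha$ shows that $Y$ is rationally essential. Fix a metric on $Y$, and take the data of Theorem \ref{thm:data} for a large $r$, to be chosen below.

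In case (c) we may assume that $Z_W=(\widetilde W\times\widehat P)/\Gamma$ is spin. To see this, note that $\widetilde W$ is spin, so $w_2(W)$ is the pullback of a class in $H^2(B\Gamma;\Z/2)$. Let $w_P$ be the pullback of that class to $P$ under the map classifying $\widehat P$. The classes $w_2(W)$ and $w_P$ have the same pullback to $Z_W$, because both maps $Z_W\to B\Gamma$ classify the covering $\widetilde W\times\widehat P$.

The homotopy fiber of $w_P:P\to K(\Z/2,2)$ fibers over $P$ with fiber $\R P^\infty$, so it has the rational homology of $P$. By Serre's finiteness theorem, stably framed bordism agrees rationally with homology. Hence there are a closed stably parallelizable manifold $P'$ and a smooth map $P'\to P$ which kills $w_P$ and takes $[P']$ to a non-zero multiple of $[P]$. Pulling the data back to $P'$ multiplies $\deg(G,\Omega,0)$ by that multiple, preserves the other properties, and makes $Z_W$ spin.

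\emph{Step 2: extending the coordinates.} Fix $y_0\in\widetilde Y$, an equivariant lift $\tilde\iota:\widetilde Y\to\widetilde X$, and a nonnegative function $\chi\in C_c^\infty(\widetilde X)$ whose translates $\chi_\gamma(x)=\chi(\gamma^{-1}x)$ have sum one. The action of $\Gamma$ and the map $\tilde\iota$ are proper. Hence there is a constant $D$, independent of $r$, such that
\begin{align*}
d(\gamma y_0,\gamma'y_0)&\le D\quad\text{if }\supp\chi_\gamma\cap\supp\chi_{\gamma'}\ne\varnothing,\\
d(y,\gamma y_0)&\le D\quad\text{if }\tilde\iota(y)\in\supp\chi_\gamma .
\end{align*}
On $Z_X=(\widetilde X\times\widehat P)/\Gamma$ define the smooth compactly supported map
\[
\overline G(x,z)=\sum_\gamma\chi_\gamma(x)\,G(\gamma y_0,z).
\]
Since $\sum_\gamma d\chi_\gamma=0$, we have $|d_{\widetilde X}\overline G_i|_g\le C_1/r$ with $C_1$ independent of $r$. Using $\log q\le C_0r$, we now fix $r$ so large that
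\begin{equation}\label{eq:r}
\frac{C_0D}{r}\le\frac14,\qquad 2000\,n\,\frac{C_1^2}{r^2}\log q\le\delta .
\end{equation}

Suppose that $\|\overline G(x,z)\|_\infty<2$ and $x\in\supp\chi_\gamma$. Then $\|G(\cdot,z)\|_\infty<3$ on the closed ball of radius $D$ about $\gamma y_0$, so the image of this ball in $Z_Y$ misses $\partial\Omega$. Consequently the points $[\gamma' y_0,z]$ with $x\in\supp\chi_{\gamma'}$ lie either all in $\Omega$ or all outside $\overline\Omega$. Both alternatives are open conditions on $[x,z]$.

Let $\mathcal U\subset\{\|\overline G\|_\infty<2\}$ be the set where the first alternative holds. It is open, and $\|\overline G\|_\infty=2$ on $\partial\mathcal U$. It is also precompact, since each of its points has a representative $(x,z)$ with $x\in\supp\chi$ and $[y_0,z]\in\Omega$.

Let $\hat\iota:Z_Y\to Z_X$ be induced by $\tilde\iota$. The same reasoning, applied to balls of radius $D$ about points $y\in\widetilde Y$, shows that
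\begin{equation}\label{eq:compare}
\|\overline G\circ\hat\iota-G\|_\infty\le\tfrac14,\qquad
\hat\iota^{-1}(\mathcal U)=\Omega\cap\{\|\overline G\circ\hat\iota\|_\infty<2\}.
\end{equation}

\emph{Step 3: the degree.} Let $\tau$ be a $q$-form of integral one with compact support in $\mathbb B^q$. Let $\Xi$ be the form $\overline G^*\tau$ on $\mathcal U$, extended by zero to $Z_X$. It is closed and compactly supported. Integrating it over the fibers of $\pi:Z_X\to X$ gives a closed $m$-form $\xi$ on $X$. By \eqref{eq:compare} and the homotopy invariance of the degree,
\[
\int_Y\iota^*\xi=\pm\int_\Omega(\overline G\circ\hat\iota)^*\tau=\pm\deg(G,\Omega,0)\ne0 .
\]

Put $\cO_0=\mathcal U\cap\pi^{-1}(\operatorname{int}W)$, and regard $A$ and $\phi$ as maps on its closure by composing with $\pi$. At every point of $\partial\cO_0$,
\begin{equation}\label{eq:boundary}
\|\overline G\|_\infty=2\qquad\text{or}\qquad|\phi|>a+\eta .
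\end{equation}
Thus the map $(A,\phi/\eta,\overline G)$ on $\cO_0$ is proper over $\Sph^k\times\mathbb B^{q+1}$. Its degree there is
\begin{equation}\label{eq:degree}
\pm\int_SA^*\omega\wedge\xi=\pm\int_\Sigma\xi=\pm\int_Y\iota^*\xi\ne0 .
\end{equation}

\emph{Step 4: stretching.} Let $\varepsilon$ be given by Proposition \ref{prop:box} for $k$, $p=q+1$, $\delta$ and $\Lambda=\max_W\|dA\|$. Put $\varepsilon_1=\varepsilon/(2\sqrt{q+1})$.

First solve \eqref{eq:pde} on $X$ with $\phi$ in place of $G$, the barrier $h$, and the constants $b=1$, $\beta=0$, $\ell=1/(\eta\varepsilon_1)$. We obtain a function $u_0$, a metric $g_1\ge g$ and a weight $\psi_1$ with $|u_0-\phi|<a$ and $|du_0|_{g_1}\le\eta\varepsilon_1$. On $W$ we have $\nu(u_0-\phi)\ge-1$. Hence \eqref{eq:gain} and our assumption, applied with $t=u_0-\phi$, give
\begin{equation}\label{eq:gap}
\cR_{g_1}(\psi_1)\ge k(k-1)+3\delta\qquad\text{on }W\cap\{|u_0|\le\eta\}.
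\end{equation}

Next, for each $z\in\widehat P$, apply Proposition \ref{prop:stretch} on $\widetilde X$ to the lift of $(g_1,\psi_1)$ and the functions $\overline G_i(\cdot,z)$. Since $g_1\ge g$, we may take $L=C_1/r$. We obtain metrics $g_z\ge g_1$, weights $\psi_z$ and functions $u_i(\cdot,z)$. By \eqref{eq:r}, they satisfy
\[
|u_i-\overline G_i|<1,\qquad |d_{\widetilde X}u_i|_{g_z}\le\varepsilon_1,\qquad
\cR_{g_z}(\psi_z)\ge\cR_{g_1}(\psi_1)-\delta .
\]
By naturality these objects are smooth in $z$ and invariant under the diagonal action of $\Gamma$.

Fix a metric $g_P$ on $P$. For $T>0$, the metric $\hat g=g_z+T^2g_P$ and the function $\hat\psi(x,z)=\psi_z(x)$ descend to $Z_X$. As $T\to\infty$,
\[
\cR_{\hat g}(\hat\psi)\longrightarrow\cR_{g_z}(\psi_z),\qquad |du_i|_{\hat g}\longrightarrow|d_{\widetilde X}u_i|_{g_z}
\]
uniformly on compact sets. Indeed, after the coordinates of $P$ are dilated by $T$, all derivatives in those coordinates tend to zero.

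\emph{Step 5: conclusion.} Put $U=(u_0/\eta,u_1,\dots,u_q)$ and $\cO=\cO_0\cap\{|U|<1\}$. By \eqref{eq:boundary}, the linear homotopy from $(\phi/\eta,\overline G)$ to $U$ keeps $\partial\cO_0$ outside $\mathbb B^{q+1}$. Therefore $(A,U):\cO\to\Sph^k\times\mathbb B^{q+1}$ is proper, and its degree is non-zero by \eqref{eq:degree}.

For large $T$, $(\cO,\hat g)$ is an $\varepsilon$-box, and \eqref{eq:gap} gives $\cR_{\hat g}(\hat\psi)\ge k(k-1)+\delta$ on it. Since $\hat g\ge\pi^*g$, the bounds for $\|dA\|$ and $\|\Lambda^2dA\|$ on $W$ also hold on $\cO$. In case (c), $\cO\subset Z_W$ is spin. This contradicts Proposition \ref{prop:box}.
\end{proof}

\subsection{The obstruction on noncompact manifolds}
In the rest of this section and in the next one, we assume the following.
\begin{itemize}
\item[(H)] $(M^n,g)$ is complete, connected and oriented, and $A:M\to\Sph^k$ is admissible. There are a closed, connected, oriented, separating hypersurface $S\subset M$ and a group class $\alpha$ with $\langle A^*\omega\cup\alpha,[S]\rangle\ne0$.
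\end{itemize}
Since $[S]\ne0$, neither side of $S$ is precompact. In particular, $M$ has at least two ends.

\begin{proposition}\label{prop:noncompact}
Under \textup{(H)}, no smooth function $\psi$ satisfies $\cR_g(\psi)>k(k-1)$ everywhere on $M$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal E=\cR_g(\psi)-k(k-1)$ is positive. Smoothing half the signed distance from $S$, see \cite{GW}, and adding a constant, we obtain a proper function $\phi$ with $|d\phi|\le1$ for which $0$ is a regular value. The set $\{\phi<0\}$ differs from one side of $S$ by a bounded set, so $\phi^{-1}(0)$ is homologous to $\pm S$.

Let $c=\frac12\min_{\{|\phi|\le2\}}\mathcal E$. Choose an even smooth function $0\le\zeta\le1$, supported in $[-1,1]$, with $\zeta(0)=1$. The maximal solution of
\[
2h'=h^2+c\,\zeta,\qquad h(0)=0,
\]
is odd and blows up in finite time. It is therefore a barrier on some interval $(-a,a)$.

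Let $W$ be a compact connected smooth domain whose interior contains $\{|\phi|\le a+1\}$. If $|t+\phi(x)|\le1$ and $\zeta(t)\ne0$, then $|\phi(x)|\le2$. Hence, for $x\in W$ and $|t+\phi(x)|\le1$,
\[
\mathcal E(x)+h(t)^2-2h'(t)=\mathcal E(x)-c\,\zeta(t)\ge\tfrac12\min_W\mathcal E>0 .
\]
This contradicts Proposition \ref{prop:compact} with $\eta=1$.
\end{proof}

\section{Scalar curvature equality and nonnegative Ricci curvature}\label{sec:ricci}
We now use the deformation argument of \cite{JZhu} and \cite[Section 8]{GZhu}. It rests on the following result.

\begin{theorem}[{\cite[Theorem A]{Kazdan}}]\label{thm:Kazdan}
Let $M$ be complete, connected and noncompact, and let $L=-\Delta+V$ with $V$ smooth. Suppose that the first Neumann eigenvalue of $L$ on a precompact connected smooth domain $D$ is positive, and that $V\ge0$ outside $D$. Then there is a smooth function $f>0$ with $Lf>0$ on $M$.
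\end{theorem}

\begin{proposition}\label{prop:ricci}
If \textup{(H)} holds and $R_g\ge k(k-1)$, then $R_g\equiv k(k-1)$ and $\Ric_g\ge0$.
\end{proposition}

\begin{proof}
Let $D$ be a precompact connected smooth domain, and let $\xi$ be a $1$-form with compact support in $D$. Put $g_t=g+t\,\xi\otimes\xi$. For $t\ge0$ we have $g_t\ge g$, so (H) holds for $g_t$. Let $\lambda(t)$ be the first Neumann eigenvalue on $D$ of
\[
L_t=-\Delta_{g_t}+\tfrac14\bigl(R_{g_t}-k(k-1)\bigr).
\]
For $f>0$ we have $\cR_{g_t}(2\log f)-k(k-1)=4L_tf/f$. Thus Theorem \ref{thm:Kazdan} and Proposition \ref{prop:noncompact} imply that $\lambda(t)\le0$ for all $t\ge0$.

At $t=0$ the potential is nonnegative, so it must vanish on $D$. Hence $R_g\equiv k(k-1)$, and $\lambda(0)=0$ is a simple eigenvalue with constant eigenfunction. The divergence terms in the first variation of scalar curvature integrate to zero, so
\[
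0\ge\lambda'(0)=-\frac1{4\operatorname{Vol}(D)}\int_D\Ric_g(\xi^\sharp,\xi^\sharp)\,dV_g .
\]
Since $D$ and $\xi$ are arbitrary, $\Ric_g\ge0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: reductions.} It suffices to prove the conclusion for the universal cover, that is, to show that it is $\Sph^k\times\R^{n-k}$ and that $A$ lifts to $(x,y)\mapsto I(x)$. Indeed, every deck transformation is then a product of isometries of the two factors. It preserves the lift of $A$, and $I$ is injective, so it acts trivially on $\Sph^k$. Thus $M=\Sph^k\times E$ with $E$ flat.

If $\deg\alpha=n-k$, we apply the other case to $M\times\R$. The unit field of the added line is parallel, so it is a constant vector in the Euclidean factor of the universal cover. Its orthogonal leaves give the assertion for $M$. We may therefore assume that $\deg\alpha=m=n-k-1$.

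Passing to a finite cover does not kill a rational cohomology class, so we may assume that $M$ is oriented. The class $A^*\omega\cup\alpha$ pairs nontrivially with some element of $H_{n-1}(M;\Z)$. Represent this element by a closed oriented hypersurface, and choose a component $S$ on which the pairing is non-zero. If $S$ does not separate $M$, pass to the infinite cyclic cover obtained by cutting along $S$. A lift of $S$ separates this cover. Hence we may assume (H).

\emph{Step 2: splitting.} By Proposition \ref{prop:ricci}, $R_g\equiv k(k-1)$ and $\Ric_g\ge0$. Since $M$ has at least two ends, the theorems of Cheeger and Gromoll \cite{CG} give $M=N\times\R$, where $N$ is closed and $\pi_1(N)$ is virtually free abelian. After passing to a finite cover, $\pi_1(N)=\Z^l$. In case (c) the class $w_2(N)$ is pulled back from $\T^l$, so we may assume that $N$ is spin by passing to the subgroup $2\Z^l$.

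The class $A^*\omega\cup\alpha$ is non-zero on $N$. Since $B\Z^l=\T^l$, the class $\alpha$ is a linear combination of products of integral classes of degree one. Hence there are harmonic $1$-forms $\xi_1,\dots,\xi_m$ with integral periods such that
\[
\int_NA^*\omega\wedge\xi_1\wedge\dots\wedge\xi_m\ne0 .
\]

We now argue as in \cite[Proposition 4.3]{GZhu}. By Bochner's formula the $\xi_i$ are parallel, and so they are pointwise independent. They define a submersion $N\to\T^m$ whose fibers are Poincar\'e dual to $\pm\xi_1\wedge\dots\wedge\xi_m$. Some component $Q$ of a fiber therefore satisfies $\deg(A|_Q)\ne0$. The flows of the dual parallel fields, together with the line factor, define a local isometry
\[
Q\times\R^{m+1}\longrightarrow M .
\]
It is a covering because its domain is complete. In particular $R_Q\equiv k(k-1)$. The normal bundle of $Q$ is trivial, so $Q$ is oriented, and it is spin in cases (b) and (c).

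\emph{Step 3: the spherical factor.} Let $\widetilde A$ be the lift of $A$ to $Q\times\R^{m+1}$. Every map $\widetilde A(\cdot,y):Q\to\Sph^k$ has non-zero degree. If $k\ge3$ or $A$ is $1$-Lipschitz, it is an isometry by Theorem \ref{thm:Llarull}. In the remaining case $Q$ is a closed oriented surface of curvature one, hence a unit sphere. An area non-increasing map $Q\to\Sph^2$ of non-zero degree then has Jacobian identically $1$ or identically $-1$, and is a diffeomorphism.

In all cases $Q$ is a unit sphere, $Q\times\R^{m+1}$ is the universal cover of $M$, and each $\widetilde A(\cdot,y)$ is a volume preserving diffeomorphism. Write $d\widetilde A=(B_1,B_2)$ with respect to the product. Since $\widetilde A$ is area non-increasing, the product of its $k$ singular values is at most one. Thus
\[
\det(B_1B_1^*+B_2B_2^*)\le1=\det(B_1B_1^*),
\]
which forces $B_2=0$. Hence $\widetilde A(x,y)=I(x)$, as required. \qed

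\subsection{Proof of Corollary \ref{cor:factor}}
Assume (1), and let $\alpha$ be the pullback to $M$ of a generator of $H^m(Y;\Q)$. It is a group class. In the setting of (3), $A^*\omega\cup\alpha$ pairs nontrivially with $[M]$, and Theorem \ref{main} applies. In the setting of (2), a regular level of the real component maps to $\Sph^k\times Y$ with non-zero degree, so $A^*\omega\cup\alpha\ne0$ and $M=\Sph^k\times E$. The real component is proper and surjective, so $E$ has at least two ends. By the splitting theorem, $E=B\times\R$ with $B$ closed and flat.

Conversely, suppose that $Y$ is not rationally essential, so that $m\ge2$. We use a standard bordism argument to find a closed manifold of positive scalar curvature which maps to $Y$ with non-zero degree. Stably framed bordism agrees rationally with homology. Hence there are a closed stably framed manifold $N_0$ and a map $f:N_0\to Y$ of non-zero degree, and the bordism class of $N_0\to B\pi_1(Y)$ is torsion. After replacing $N_0$ by several copies of itself, this last map extends to a compact oriented manifold $V$ with $\partial V=N_0$.

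Choose a handle decomposition of $V$ relative to $N_0$, ordered by index. Let $V_2$ be the union of the collar and the handles of index at most two, and let $N=\partial V_2\setminus N_0$. The space $B\pi_1(Y)$ can be built from $Y$ by attaching cells of dimension at least three, so $f$ extends to a map $V_2\to Y$. Its restriction to $N$ has degree $\pm\deg f$.

Turning the remaining handles upside down, we see that $N$ bounds a handlebody with handles of index at most $m-2$. Thus $N$ is obtained from spheres by surgeries of codimension at least three, and it carries a metric of positive scalar curvature \cite{GL,SY1}. Replace $N$ by a component of non-zero degree. The products $\Sph^k\times N\times\R$ and $\Sph^k\times N$ then satisfy the hypotheses of (2) and (3), with the projection as spherical component. Their scalar curvature is greater than $k(k-1)$, so both conclusions fail. \qed

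\subsection{Proof of Theorem \ref{thm:band}}
Suppose that the width exceeds $2\pi/\sqrt\delta$. Choose $\delta'\in(0,\delta)$ and $\eta>0$ such that it exceeds $2(a+\eta)$, where $a=\pi/\sqrt{\delta'}$. Smoothing, rescaling and translating the distance from $\partial_-W$, we obtain a function $\phi$ with $|d\phi|\le1$ and $\pm\phi>a+\eta$ on $\partial_\pm W$, for which $0$ is a regular value. The level $\phi^{-1}(0)$ is homologous to $\pm\partial_-W$.

The barrier $h(t)=\sqrt{\delta'}\tan(\sqrt{\delta'}\,t/2)$ on $(-a,a)$ satisfies $h^2-2h'=-\delta'$. Proposition \ref{prop:compact} now gives $\delta\le\delta'$, a contradiction. \qed

\end{document}
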